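\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Arithmetic long-time tails of the classical dynamics on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the part of the classical time evolution on a graph that is missed by the leading Pollicott-Ruelle resonance, that is, by the equilibrium state of a closed graph, the escape mode of an open graph, or the hydrodynamic mode of a periodic graph. For almost every choice of bond lengths, and for all observables that are smooth on each bond, we prove that this remainder either decays faster than any power or has an exact relative order $t^{-\nu}$. The exponent is an integer or a half-integer. Its generic value is $r-1$, where $r$ is the number of independent periods. Multiplied by $t^\nu$, the remainder does not converge. Its values, sampled in logarithmic time, have a limit law without atoms, which is the law of a theta series over a random lattice. In the generic case with reflecting vertices, we also find the sharp power of $\ln t$ in the largest fluctuations. As applications, we obtain the correction to exponential escape, the order at which the hydrodynamic expansion breaks down, and the tail of the velocity autocorrelation function. The Green-Kubo integral of a periodic chain can fail to converge absolutely.

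05.60.Cd (Classical transport);

05.45.-a (Nonlinear dynamics and chaos).
\end{abstract}

\section{Introduction}

A quantum graph has a classical counterpart, in which a particle runs along the bonds and is scattered at random at the vertices \cite{KS}. Barra and Gaspard \cite{BG} developed the continuous-time theory of this motion. They expanded the statistical averages over the Pollicott-Ruelle resonances, which are the zeros of a zeta function. From the leading resonance they obtained the equilibrium state of a closed graph, the escape rate of an open graph, and the hydrodynamic mode of a periodic graph, with a Green-Kubo formula for the diffusion coefficient. Their expansion carries no estimate of what the leading resonance leaves out.

This remainder is not exponentially small in general. When the periods are incommensurate, other resonances come arbitrarily close to the vertical line through the leading one, as in the flows of Ruelle \cite{Ruelle} and Pollicott \cite{Pollicott}. Convergence to the leading term was proved for finite graphs by Kiro, Smilansky and Smilansky \cite{KSS}. Under Diophantine conditions, there is rapid mixing for observables that are smooth along the flow \cite{Dolgopyat}, but this excludes the indicator of a bond or a component of the velocity. Power-law upper bounds are known in renewal theory \cite{Carlsson,LS}. For Dirichlet polynomials, which correspond to graphs with one vertex, Lapidus and van Frankenhuysen \cite{LvF} and Flajolet, Roux and Vall\'ee \cite{FRV} located the zeros near the leading line by simultaneous Diophantine approximation and deduced error estimates. Diophantine approximation also governs the decay rates in norm of related wave systems \cite{ASVW}. To our knowledge, the asymptotic form of the remainder of a given observable has not been determined, even for one vertex.

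The purpose of this paper is to determine it for closed, open and periodic graphs. For almost every set of lengths, we show that the remainder, relative to the size of the leading mode, is $t^{-\nu}$ times a fluctuating factor with an explicit limit law. We give the rule that fixes $\nu$ for every observable. The degenerate cases $\nu>r-1$ matter, because they include the probability to find the particle on a given bond. On periodic graphs, the result shows that the expansion in powers of $1/t$ stops at a definite order. In the periodic Lorentz gas, by contrast, such an expansion holds to all orders for smooth observables \cite{DNP}.

The closest earlier result is due to Dolgopyat and Fernando \cite{DF}. They showed that the Edgeworth error for sums of independent discrete variables, with randomly chosen atoms, converges in law to a series over a random lattice. We take from them, and from the work on toral translations that precedes theirs \cite{DFayad}, the idea of representing resonant frequencies as a lattice by the correspondence of Dani \cite{Dani}. In our theorem no parameter is randomized: the limit law describes the time evolution on one fixed graph.

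The paper is organized as follows. Sec.~\ref{sec.graphs} defines the graphs and the number $r$. In Sec.~\ref{sec.res}, we find all the resonances near the leading line and prove a spectral decomposition with an exponentially small remainder. In Sec.~\ref{sec.tail}, we define $\nu$, state the main result, and prove the upper bounds. The limit law and the lower bounds are proved in Sec.~\ref{sec.stat}. The theory is applied to escape in Sec.~\ref{sec.escape} and to diffusion in Sec.~\ref{sec.diff}. Sec.~\ref{sec.concl} concludes.

\section{The graphs and their time evolution}
\label{sec.graphs}

\subsection{Definitions}

A finite graph has directed bonds $b$ of lengths $l_b>0$, on which the particle moves with unit velocity. At the end of $b'$, the particle passes with probability $P_{bb'}$ to a bond $b$ leaving the same vertex. The graph is closed if $\sum_bP_{bb'}=1$ for all $b'$. Otherwise it is open, and the missing probability escapes through leads. We assume that the matrix $\mathsf P$ is irreducible.

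In a ${\mathbb Z}^d$-periodic graph, $b$ labels the bonds of the unit cell, and the transition $b'\to b$ takes the particle from the cell $m$ to the cell $m+a(b,b')$. A bond $b$ and its reverse $\hat b$ belong to the same cell. Here we assume that there is no escape, that the dynamics on the infinite graph is irreducible, and that it is microreversible:
\begin{equation}
P_{bb'}=P_{\hat b'\hat b},\qquad a(b,b')=-a(\hat b',\hat b),\qquad l_b=l_{\hat b}.
\label{rev}
\end{equation}
Finite graphs are treated as the case $d=0$, in which the variables $m,k,\kappa,\xi$ and the integrals over them are omitted. They need not satisfy Eq.~(\ref{rev}).

An observable $A_b(x)$ and an initial density $\rho_b(x)$ are real $C^\infty$ functions on each interval $[0,l_b]$. No matching condition is imposed at the vertices, and $\rho$ may change sign. We start from $\rho$ in the cell $0$ and study
\begin{equation}
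C(t,m)=\sum_b\int_0^{l_b}A_b(x)\,\rho_b(x,m,t)\,dx .
\end{equation}
The constants implied by $O$, $\lesssim$ and $\asymp$ may depend on the graph, $A$ and $\rho$, but not on $t$, $m$ or the resonance considered.

\subsection{The independent periods}

We let the lengths vary over the positive part of a linear subspace defined by rational equations. For instance, they may all be free, or some may be constrained to be equal. ``Almost every'' refers to Lebesgue measure on this subspace.

A periodic orbit $p$ is a closed sequence of allowed transitions in the finite graph or unit cell. Its period is a linear form in the lengths. We call $r$ the dimension of the span of these forms. If $r=1$, the periods are commensurate and the flow is not mixing, so we assume $r\ge2$.

We choose rational coordinates $(\ell,\beta)\in{\mathbb R}^r\times{\mathbb R}^q$ such that $\ell_1,\dots,\ell_r$ is a basis of this span. After rescaling them, we have
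\begin{equation}
l_b=\lambda_b\cdot\ell+\lambda'_b\cdot\beta,\qquad \lambda_b\in{\mathbb Z}^r,\quad\lambda'_b\in{\mathbb Z}^q .
\end{equation}
Let $\lambda_p,\lambda'_p,a_p$ denote sums along the orbit $p$. Then $\lambda'_p=0$, and the $\lambda_p$ span ${\mathbb R}^r$. For $d\ge1$, the displacement $a_p$ takes every value in ${\mathbb Z}^d$, and the reversed orbit has the data $(\lambda_p,-a_p)$. Hence
\begin{equation}
\mbox{the vectors }(\lambda_p,a_p)\mbox{ span }{\mathbb R}^{r+d}.
\label{span}
\end{equation}

We say that the vertices {\em reflect} if $P_{\hat bb}>0$ for all $b$. This holds for the vertices used in Refs.~\cite{KS,BG} whenever the valence differs from two. In that case $2l_b$ is a period, so that $q=0$ and $r$ is the number of free lengths.

We shall use the following consequence of irreducibility. If a function of the allowed transitions $b'\to b$ sums to zero along all periodic orbits, it has the form $\tau_b-\tau_{b'}$. Indeed, $\tau_b$ can be defined as the sum along any path from a fixed bond to $b$. The same holds modulo $2\pi$. In particular, $\lambda'_{b'}=\tau_b-\tau_{b'}$ on allowed transitions, for some $\tau_b\in{\mathbb Z}^q$.

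\subsection{The Laplace transform}

We introduce the matrix and the zeta function
\begin{equation}
Q_{bb'}(s,\theta,k)=P_{bb'}\,e^{-sl_{b'}-i\theta\cdot\lambda_{b'}-ik\cdot a(b,b')},\qquad Z=\det({\mathsf I}-{\mathsf Q}),
\end{equation}
which reduce to those of Ref.~\cite{BG} at $\theta=0$. The resonances are the zeros of $Z(s,0,k)$. We also set
\begin{equation}
h_b(s)=\int_0^{l_b}e^{-sx}A_b(x)\,dx,\qquad f_b(s)=\int_0^{l_b}e^{sx}\rho_b(x)\,dx .
\label{hf}
\end{equation}

Let us transform the density with the kernel $e^{-st-ik\cdot m}$. On the bond $b$ the result is $e^{-sx}\hat\rho_b+\int_0^xe^{-s(x-x')}\rho_b(x')dx'$, and the transitions impose $\hat\rho={\mathsf Q}(\hat\rho+f)$ with ${\mathsf Q}={\mathsf Q}(s,0,k)$. The integral term describes the particles that have not yet met a vertex, and there are none for $t>\max l_b$. For such times, we have
\begin{equation}
C(t,m)=\int_{{\mathbb T}^d}\frac{dk}{(2\pi)^d}\,e^{ik\cdot m}\int_{{\rm Re}\,s=1}\frac{ds}{2\pi i}\,e^{st}\;h(s)^{\rm T}\frac{\mathsf Q}{{\mathsf I}-{\mathsf Q}}f(s),
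\label{inv}
\end{equation}
where ${\mathbb T}={\mathbb R}/2\pi{\mathbb Z}$. The integral converges absolutely, because $h$ and $f$ are $O(1/(1+|s|))$ in vertical strips.

\section{The resonances near the leading line}
\label{sec.res}

This section holds for all values of the lengths.

\subsection{The lattice of frequencies}

The leading resonance $s_0$ is the real number at which ${\mathsf Q}(s_0,0,0)$ has spectral radius one. It vanishes for closed and periodic graphs and is negative for open ones. Let $\chi$ and $\tilde\chi$ be the positive right and left eigenvectors, normalized so that $\pi_b=\tilde\chi_b\chi_b$ satisfies $\sum_b\pi_bl_b=1$. The matrix $\Pi_{bb'}=\tilde\chi_bQ_{bb'}(s_0,0,0)/\tilde\chi_{b'}$ is stochastic and leaves $(\pi_b)$ invariant. We define
\begin{equation}
\mu=\sum_b\pi_b\lambda_b,\qquad E=\{\delta\in{\mathbb R}^r:\mu\cdot\delta=0\}.
\end{equation}
Invariance gives $\sum_b\pi_b\lambda'_b=0$, so that $\mu\cdot\ell=1$.

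Consider the group
\begin{equation*}
{\cal G}=\{(\theta,k)\in{\mathbb T}^{r+d}:\ \theta\cdot\lambda_p+k\cdot a_p\in2\pi{\mathbb Z}\ \mbox{ for all }p\}.
\end{equation*}
It is finite by Eq.~(\ref{span}), and we call $N$ its order. In $\cal G$, the component $k$ is determined by $\theta$, because $a_p$ takes all values. Let $\cal N$ be the set of $n\in{\mathbb Z}^r$ such that $(2\pi n/N,k_n)\in{\cal G}$ for some $k_n$. For $n\in{\cal N}$, shifting $(\theta,k)$ by $(2\pi n/N,k_n)$ conjugates $\mathsf Q$ by a diagonal unitary matrix ${\mathsf U}_n$. We choose ${\mathsf U}_n$ to depend only on $n$ modulo $N$, with ${\mathsf U}_0={\mathsf I}$.

We now define the linear maps
\begin{equation}
\omega(n)=\frac{2\pi}{N}\,\mu\cdot n,\qquad \delta(n)=\omega(n)\,\ell-\frac{2\pi}{N}\,n .
\end{equation}
Together they form an isomorphism of ${\mathbb R}^r$ onto ${\mathbb R}\times E$, and the kernel of $\delta$ is ${\mathbb R}\ell$. For integer $n$ we write $\omega_n$, $\delta_n$, and $\psi_n=\omega_n\beta$.

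With ${\mathsf V}(\psi)={\rm diag}(e^{-i\tau_b\cdot\psi})$, the definition of $\mathsf Q$ gives
\begin{equation}
{\mathsf Q}(s+i\omega,0,k)={\mathsf V}(\omega\beta)\,{\mathsf Q}(s,\omega\ell,k)\,{\mathsf V}(\omega\beta)^{-1}.
\label{gauge0}
\end{equation}
Therefore, for $n\in{\cal N}$,
\begin{equation}
{\mathsf Q}(s_0+i\omega_n+z,0,k_n+\kappa)={\mathsf Y}_n\,{\mathsf Q}(s_0+z,\delta_n,\kappa)\,{\mathsf Y}_n^{-1},\qquad{\mathsf Y}_n={\mathsf V}(\psi_n){\mathsf U}_n .
\label{gauge}
\end{equation}

\subsection{The dispersion relation}

The eigenvalue one of ${\mathsf Q}(s_0,0,0)$ is simple, and its derivative with respect to $s$ is $-1/\sum_b\pi_b\neq0$. Near the origin, the equation $Z(s_0+z,\delta,\kappa)=0$ thus has a unique analytic solution $z=\sigma(\delta,\kappa)$. At this point $({\mathsf I}-{\mathsf Q})^{-1}$ has a simple pole. Its residue ${\mathsf R}(\delta,\kappa)$ is analytic and of rank one, with ${\mathsf R}(0,0)=\chi\tilde\chi^{\rm T}$. For $\delta\in E$, we have
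\begin{equation}
\sigma(\delta,\kappa)=-\delta\cdot{\mathsf K}\delta-\kappa\cdot{\mathsf D}\kappa+O\big((|\delta|+|\kappa|)^3\big),
\label{disp}
\end{equation}
where $\mathsf K$ and $\mathsf D$ are positive definite.

Indeed, the function $\phi_{bb'}=\delta\cdot\lambda_{b'}+\kappa\cdot a(b,b')$ has zero mean for the weights $\Pi_{bb'}\pi_{b'}$, by the definition of $E$ and by Eq.~(\ref{rev}). Solving the Poisson equation of the chain $\Pi$, we find $\gamma_b$, linear in $(\delta,\kappa)$, such that $\tilde\phi_{bb'}=\phi_{bb'}+\gamma_b-\gamma_{b'}$ obeys $\sum_b\Pi_{bb'}\tilde\phi_{bb'}=0$ for each $b'$. The matrix $\Pi_{bb'}e^{-\sigma l_{b'}-i\tilde\phi_{bb'}}$ is conjugate to $\mathsf Q$, so it fixes a vector with components $\pi_b+O(|\delta|+|\kappa|)$. Summing this eigenvalue equation over $b$, we get
\begin{equation*}
\sigma=-\frac12\sum_{b,b'}\Pi_{bb'}\pi_{b'}\,\tilde\phi_{bb'}^{\,2}+O\big((|\delta|+|\kappa|)^3\big).
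\end{equation*}
If this quadratic form vanishes, then $\delta\cdot\lambda_p+\kappa\cdot a_p=0$ for all $p$, and $(\delta,\kappa)=0$ by Eq.~(\ref{span}). Finally, transposition and Eq.~(\ref{rev}) give $Z(s,\theta,k)=Z(s,\theta,-k)$, so that there is no mixed term.

The function $\sigma(0,\kappa)$ is the hydrodynamic dispersion relation of Ref.~\cite{BG}, and $\mathsf D$ is the diffusion matrix.

\subsection{The spectral decomposition and its remainder}

We fix a small $\eta_0>0$, and then a smaller $\varepsilon_0>0$, with the following properties. For $|\delta|,|\kappa|\le\varepsilon_0$, the simple zero $\sigma$ is the only zero of $Z(s_0+z,\delta,\kappa)$ in $|z|\le\eta_0$, and
\begin{equation}
|\sigma|\le\eta_0/2,\qquad{\rm Re}\,\sigma\le-c\,(|\delta|^2+|\kappa|^2)
\label{damp}
\end{equation}
for some $c>0$. We call $n\in{\cal N}$ {\em active} if $|\delta_n|<\varepsilon_0$. Since the points $(\omega_n,\delta_n)$ form a lattice, we may also require that distinct active $n$ have frequencies at least $4\eta_0$ apart. We then have the following result.

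{\it There is $\eta>0$ such that every resonance with ${\rm Re}\,s\ge s_0-\eta$ is simple and has the form
\begin{equation}
s_n=s_0+i\omega_n+\sigma(\delta_n,\kappa),\qquad k=k_n+\kappa,
\label{res}
\end{equation}
with $n$ active and $|\kappa|<\varepsilon_0$. Moreover,
\begin{align}
e^{-s_0t}C(t,m)&=\sum_{n\ {\rm active}}C_n(t,m)+O(e^{-\eta t}),\label{dec}\\
C_n(t,m)&=e^{i\omega_nt+ik_n\cdot m}\int_{|\kappa|<\varepsilon_0}\frac{d\kappa}{(2\pi)^d}\,c_n(\kappa)\,e^{\sigma(\delta_n,\kappa)t+i\kappa\cdot m},\label{Cn}
\end{align}
where
\begin{equation}
c_n(\kappa)=h(s_n)^{\rm T}\,{\mathsf Y}_n{\mathsf R}(\delta_n,\kappa){\mathsf Y}_n^{-1}f(s_n)=O\big((1+\omega_n^2)^{-1}\big).
\label{amp}
\end{equation}}

To prove it, consider for each $k$ the open discs $|s-s_0-i\omega_n|<\eta_0$, with $n$ active and $|k-k_n|<\varepsilon_0$. By Eq.~(\ref{gauge}), each contains exactly the resonance (\ref{res}), and $|Z|$ is uniformly bounded below on their boundaries. We claim that, for some $\eta<\eta_0$, $|Z(s,0,k)|$ is also uniformly bounded below in the strip $s_0-\eta\le{\rm Re}\,s\le1$ outside the discs.

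Otherwise, there would be a sequence of points $(s,k)$ outside the discs with $Z\to0$ and $\liminf{\rm Re}\,s\ge s_0$. By Eq.~(\ref{gauge0}), a subsequence of $({\rm Re}\,s,\ell\,{\rm Im}\,s,k)$ would converge in ${\mathbb R}\times{\mathbb T}^{r+d}$ to a zero $(s^*,\theta^*,k^*)$ of $Z$ with $s^*\ge s_0$. Now Wielandt's lemma \cite{Gantmacher} states that a matrix dominated entrywise by an irreducible matrix of spectral radius one can have the eigenvalue one only if the two are conjugate by a diagonal unitary matrix. Hence $s^*=s_0$ and $(\theta^*,k^*)\in{\cal G}$. Along the subsequence, there are thus $n\in{\cal N}$ with $\ell\,{\rm Im}\,s-2\pi n/N\to0$ and $k-k_n\to0$. The scalar product with $\mu$ gives ${\rm Im}\,s-\omega_n\to0$, and then $\delta_n\to0$. The points eventually lie in the discs, which is a contradiction.

We now move the contour in Eq.~(\ref{inv}) to ${\rm Re}\,s=s_0-\eta$, going around each disc on its left. Horizontal segments taken between the discs contribute nothing at infinity. On the new contour the integrand is $O(e^{(s_0-\eta)t}/(1+|s|^2))$. The residues are $c_ne^{s_nt}$, because ${\mathsf R}{\mathsf Q}={\mathsf R}$ at a pole. Integration over $k$ gives Eq.~(\ref{dec}).

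The term $C_0$ is the leading mode of Ref.~\cite{BG}. It is a constant for a finite graph. For a periodic graph, it is the full contribution of the hydrodynamic mode, of size $t^{-d/2}$. Our object of study is the normalized remainder
\begin{equation}
\Delta(t,m)=t^{d/2}\left[e^{-s_0t}C(t,m)-C_0(t,m)\right].
\end{equation}

\section{The long-time tail}
\label{sec.tail}

\subsection{The exponent}

Let $n\ne0$ be active, and put $u=1/\omega_n$. Repeated integration by parts in Eq.~(\ref{hf}) gives, to any order in vertical strips,
\begin{align*}
h_b(s)&\sim\sum_{j\ge0}s^{-j-1}\left[A_b^{(j)}(0)-e^{-sl_b}A_b^{(j)}(l_b)\right],\\
f_b(s)&\sim\sum_{j\ge0}(-s)^{-j-1}\left[\rho_b^{(j)}(0)-e^{sl_b}\rho_b^{(j)}(l_b)\right].
\end{align*}
At the resonance, we have $1/s_n=u/[i+u(s_0+\sigma)]$ and
\begin{equation}
e^{-s_nl_b}=z_b\,e^{-i\delta_n\cdot\lambda_b-\sigma l_b},\qquad z_b=e^{-s_0l_b-2\pi i\,n\cdot\lambda_b/N-i\psi_n\cdot\lambda'_b}.
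\label{zb}
\end{equation}
Thus $c_n/u^2$ has a uniform asymptotic expansion in powers of $(u,\delta,\kappa)$, evaluated at $\delta=\delta_n\in E$. Its coefficients depend on $n$ modulo $N$ and are trigonometric polynomials in $\psi$, evaluated at $\psi=\psi_n$.

We give the weight $(r-1)/2$ to $u$, and the weight $1/2$ to each coordinate of $\delta\in E$ and of $\kappa$. {\em The exponent $\nu$ is the lowest weight of a monomial in the expansion of $c_n$ whose coefficient is not identically zero in $n\in{\cal N}$ and $\psi\in{\mathbb T}^q$.} If there is no such monomial, we set $\nu=\infty$. We denote by $W_n(\psi,u,\delta,\kappa)$ the sum of the terms of weight $\nu$, with $W_n=0$ for $n\notin{\cal N}$.

By construction, $2\nu$ is an integer and $\nu\ge r-1$. The coefficient of $u^2$ is
\begin{equation}
w_n(\psi)=\Big(\sum_bY_b\chi_b\big[A_b(0)-z_bA_b(l_b)\big]\Big)\Big(\sum_bY_b^{-1}\tilde\chi_b\big[\rho_b(0)-z_b^{-1}\rho_b(l_b)\big]\Big),
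\label{w}
\end{equation}
where the $Y_b$ are the diagonal elements of ${\mathsf V}(\psi){\mathsf U}_n$. We have $\nu=r-1$ exactly when $w\not\equiv0$. This is the generic case, since $w_0(0)$ is a product of two nonzero linear forms in the end values of $A$ and $\rho$.

\subsection{The main result}

For $x\ne0$, $y\in E$ and $\xi\in{\mathbb R}^d$, we define the profile
\begin{equation}
F_n(\psi,x,y)=e^{ik_n\cdot m}\,e^{-y\cdot{\mathsf K}y}\int_{{\mathbb R}^d}\frac{d\kappa}{(2\pi)^d}\,W_n(\psi,1/x,y,\kappa)\,e^{i\kappa\cdot\xi-\kappa\cdot{\mathsf D}\kappa}.
\label{F}
\end{equation}
It depends on $n$ and $m$ only modulo $N$. If $\nu<\infty$, then $F\not\equiv0$, except possibly when $d\ge1$ and $\xi$ lies in a proper algebraic subset. Indeed, the integral is a Gaussian in $\xi$ times a nonzero polynomial. There is no exception if some nonzero $W_n$ is independent of $\kappa$, as happens for $\nu=r-1$.

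Let $\Gamma$ be the group of matrices in $SL(r,{\mathbb Z})$ congruent to the identity modulo $N$. Let $X$ be the space of pairs $(L,\Psi)$, where $L\in SL(r,{\mathbb R})$ and $\Psi$ is a $q\times r$ matrix modulo $2\pi$, with $(L,\Psi)$ identified with $(L\gamma,\Psi\gamma)$ for $\gamma\in\Gamma$. We draw $(L,\Psi)$ from the Haar probability measure on $X$, and $\varphi$ uniformly and independently from ${\mathbb T}^r$. The random theta series is
\begin{equation}
\Theta=\sum_{n\in{\mathbb Z}^r\setminus0}F_n\big(\Psi n,\omega(Ln),\delta(Ln)\big)\,e^{in\cdot\varphi}.
\label{Theta}
\end{equation}
Changing the representative of $(L,\Psi)$ relabels the terms and does not affect the law.

\medskip
\noindent{\bf Theorem.} {\it There is a set of $(\ell,\beta)$ of full measure, independent of the transition probabilities, of $A$ and of $\rho$, on which the following statements hold.
\begin{itemize}
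\item[1.] If $\nu=\infty$, then $\sup_m|\Delta(t,m)|$ decays faster than any power of $t$. If $\nu<\infty$, it is $O(t^{-\nu}(\ln t)^M)$ for some $M$. In all cases it is $O(t^{-(r-1)}(\ln t)^{2+\epsilon})$ for every $\epsilon>0$.

\item[2.] Let $\nu<\infty$. Let $m(t)$ be measurable and constant modulo $N$, with $m(t)/\sqrt t\to\xi$. The series (\ref{Theta}) converges absolutely with probability one, and for every bounded continuous function $H$,
\begin{equation}
\lim_{T\to\infty}\frac1{\ln T}\int_1^TH\big(t^\nu\Delta(t,m(t))\big)\,\frac{dt}t=\langle H(\Theta)\rangle .
\label{law}
\end{equation}
If $F\not\equiv0$, the law of $\Theta$ has no atom.

\item[3.] If $q=0$ and $\nu=r-1$, then for each fixed $m$,
\begin{equation}
\limsup_{t\to\infty}\frac{t^{r-1}|\Delta(t,m)|}{(\ln t)^2}=\infty .
\label{loglaw}
\end{equation}
\end{itemize}}

The absence of an atom at zero makes $t^{-\nu}$ the exact order: $t^\nu|\Delta|$ lies between two positive constants, except on a set of times of arbitrarily small logarithmic density.

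For a finite graph with $q=0$ and $\nu=r-1$, a linear change of variables puts $\Theta$ in the form
\begin{equation}
\Theta\ \stackrel{\rm law}{=}\ \frac1{J^2}\sum_{n\in{\cal N}\setminus0}w_n\,\frac{e^{-|y|^2}}{x^2}\,e^{in\cdot\varphi},\qquad(x,y)=Ln\in{\mathbb R}\times{\mathbb R}^{r-1},
\end{equation}
where $J$ is the determinant of the map $(\omega,{\mathsf K}^{1/2}\delta)$. The graph and the observables then enter only through the finitely many numbers $w_n/J^2$.

\subsection{Reduction to a theta series}

We introduce the rescaled variables and the majorant
\begin{equation}
x_n=t^{-(r-1)/2}\omega_n,\qquad y_n=t^{1/2}\delta_n,\qquad\Phi(x,y)=\big(|x|^{-2}+|x|^{-M}\big)e^{-c|y|^2}.
\end{equation}
Here $M\ge2$ is an integer, and $c>0$ is a rational number that we may decrease from line to line. We write $\sum'$ for the sum over active $n\neq0$, and $S(t)=\sum'\Phi(x_n,y_n)$.

Set $\varrho=|u|^{1/(r-1)}+|\delta_n|+|\kappa|$, which is bounded, and $j=2\nu-2(r-1)$. By the definition of $\nu$,
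\begin{equation*}
|W_n|\lesssim u^2\varrho^{\,j},\qquad|c_n-W_n|\lesssim u^2\varrho^{\,j+1}.
\end{equation*}
Eqs.~(\ref{disp}) and (\ref{damp}) give
\begin{equation*}
\big|e^{\sigma t}-e^{-t(\delta\cdot{\mathsf K}\delta+\kappa\cdot{\mathsf D}\kappa)}\big|\lesssim t\,(|\delta|+|\kappa|)^3\,e^{-ct(|\delta|^2+|\kappa|^2)}.
\end{equation*}
We insert these estimates in Eq.~(\ref{Cn}) and substitute $\kappa=t^{-1/2}\kappa'$. Then $W_n$ scales as $t^{-\nu}$, and $\varrho=t^{-1/2}(|x_n|^{-1/(r-1)}+|y_n|+|\kappa'|)$. Each error term has an extra factor $t^{-1/2}$, and the powers of $|y_n|$ and $|\kappa'|$ are absorbed by the Gaussians. Extending the integral over $\kappa'$ to ${\mathbb R}^d$ costs an exponentially small multiple of $\Phi(x_n,y_n)$. For $M$ large enough, we obtain
\begin{equation}
t^\nu\Delta(t,m)={\sum_n}'F_n(\psi_n,x_n,y_n)\,e^{i\omega_nt}+O\big(t^{-1/2}S(t)\big)+O(e^{-\eta t/2}),
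\label{theta}
\end{equation}
with $\xi=m/\sqrt t$. Moreover, $|F_n|\lesssim\Phi$ uniformly in $\xi$ and $\psi$.

If $\nu=\infty$, the same formula holds with $F=0$ and any integer exponent at least $r-1$. In all cases, the bound $|c_n|\lesssim u^2$ alone gives
\begin{equation}
t^{r-1}|\Delta(t,m)|\lesssim1+S(t)\qquad\mbox{with }M=2 .
\label{crude}
\end{equation}

\subsection{The upper bounds}

The function $\Phi$ is not integrable at $x=0$. However, integrating first over $x$, we find
\begin{equation}
\int\min\{1,\Phi(x,y)/z\}\,dx\,dy\lesssim z^{-1/M}\qquad(z\ge1).
\label{minint}
\end{equation}

From now on we discard the null set where $\ell_r=0$ or $\ell$ is proportional to an integer vector. Then $\delta_n\ne0$ for $n\neq0$, so that each single term of $S(t)$ decays exponentially.

Write $n=(n',n_r)$ and $\alpha=(\ell_1,\dots,\ell_{r-1})/\ell_r$. We have $|\delta_n|\asymp|n_r\alpha-n'|$, since the two linear maps have the same kernel. The active $n$ lie in a tube around ${\mathbb R}\ell$, so all but finitely many satisfy $|\omega_n|\asymp|n_r|\ge1$. For $2^j\le t<2^{j+1}$, this gives $S(t)\lesssim1+S_j(\alpha)$ with
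\begin{equation*}
S_j(\alpha)=\sum_{n_r\ge1}\ \sum_{n'}\Phi\big(2^{-j(r-1)/2}n_r,\ 2^{j/2}(n_r\alpha-n')\big).
\end{equation*}

We bound $\min\{1,S_j/z\}$ by the sum of the terms $\min\{1,\Phi/z\}$, and integrate over $\alpha$ in a unit cube. The sum over $n'$ becomes $2^{-j(r-1)/2}\int dy$. The sum over $n_r$ is then bounded by the integral over $x>0$, since $\Phi$ decreases with $x$. By Eq.~(\ref{minint}), the set where $S_j\ge z$ has measure $O(z^{-1/M})$. We take $z=j^{M+\epsilon}$ and apply the Borel-Cantelli lemma. For almost every $\ell$, and simultaneously for all $M$, $c$ and $\epsilon$,
\begin{equation}
S(t)=O\big((\ln t)^{M+\epsilon}\big).
\label{Sbound}
\end{equation}
With Eqs.~(\ref{theta}) and (\ref{crude}), this proves statement 1. It also shows that the error terms in Eq.~(\ref{theta}) tend to zero.

\section{The statistical properties of the tail}
\label{sec.stat}

\subsection{The flow on the space of lattices}

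The matrices $g_t={\rm diag}(t^{-(r-1)/2},t^{1/2},\dots,t^{1/2})$ act on $X$ by $(L,\Psi)\mapsto(g_tL,\Psi)$. This is a measure-preserving flow in the time $\ln t$. We use two classical facts. By Moore's theorem \cite{Moore}, the flow is ergodic on $SL(r,{\mathbb R})/\Gamma$. By Siegel's formula \cite{Siegel}, the mean of $\sum_{n\ne0}G(Ln)$ equals $\int G$ for every nonnegative Borel function $G$ on ${\mathbb R}^r$.

The flow on $X$ is also ergodic when $q>0$. By Moore's theorem, it suffices to consider the square-integrable functions with zero average over $\Psi$. A dense subspace of them is spanned by the bounded functions
\begin{equation*}
\sum_{\gamma\in\Gamma}G(L\gamma)\,e^{i\,{\rm tr}(\Psi\gamma I)},
\end{equation*}
where $G$ is continuous with compact support and $I\ne0$ is an integer $r\times q$ matrix. At a given $L$, such a function has finitely many Fourier modes $I'$ in $\Psi$, and $LI'$ lies in a fixed compact set of nonzero matrices. Now $g_tLI'$ tends to zero or to infinity. For each $L$, two such functions therefore become orthogonal in $\Psi$ once one of them has been transported for a long enough time. By dominated convergence their correlation tends to zero, which excludes a nonzero invariant function.

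We choose continuous cutoffs $0\le\zeta_j\le1$ on ${\mathbb R}\times{\mathbb R}^{r-1}$, compactly supported in $x\ne0$ and tending to one there. We define
\begin{equation*}
{\cal T}_j(L)=\min\Big\{1,\ \sum_{n\ne0}\big[(1-\zeta_j)\Phi\big](Ln)\Big\}.
\end{equation*}
Siegel's formula, Eq.~(\ref{minint}) and dominated convergence give
\begin{equation}
\langle{\cal T}_j\rangle\le\int\min\{1,(1-\zeta_j)\Phi\}\longrightarrow0 .
\label{Tj}
\end{equation}
In particular, $\sum_{n\ne0}\Phi(Ln)$ is almost surely finite for all $M$ and $c$.

We call a point of $X$ {\em generic} if its time averages in $\ln t$ converge to the Haar means for all bounded continuous functions and for the countably many functions ${\cal T}_j$, with all $M$ and $c$. By Birkhoff's theorem, almost every point is generic.

\subsection{The typical lengths}

Write $L^*n=(\omega^*(n),\delta^*(n))\in{\mathbb R}\times{\mathbb R}^{r-1}$. We call $(\ell,\beta)$ {\em typical} if some generic point has a real representative $(L^*,\Psi^*)$ with
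\begin{equation}
\delta^*(\ell)=0,\qquad\Psi^*\ell=\frac{2\pi}N\beta .
\label{typ}
\end{equation}
Almost every $(\ell,\beta)$ is typical. Indeed, the map that sends $(L,\Psi,z)$, $z>0$, to $\ell=zL^{-1}(1,0,\dots,0)$ and $\beta=N\Psi\ell/2\pi$ is a submersion onto $\{\ell\neq0\}$. It therefore maps a set of full measure onto a set of full measure. We intersect these sets over all $N$, so that the result depends only on $r$ and $q$.

Fix typical lengths that satisfy Eq.~(\ref{Sbound}). The maps $\delta$ and $\delta^*$ have the same kernel ${\mathbb R}\ell$. The map $\omega$ is a nonzero multiple of $\omega^*$ plus a linear function of $\delta^*$. The map $n\mapsto\omega(n)\beta-\Psi^*n$ vanishes at $\ell$ by Eq.~(\ref{typ}), so it is also a linear function of $\delta^*$. Setting $L_t=g_tL^*$, we conclude that
\begin{equation}
(x_n,y_n)={\cal D}L_tn+O(t^{-r/2}|y_n|),\qquad\psi_n=\Psi^*n+O(t^{-1/2}|y_n|),
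\label{shadow}
\end{equation}
where ${\cal D}:{\mathbb R}\times{\mathbb R}^{r-1}\to{\mathbb R}\times E$ is a fixed block-diagonal map with the same determinant as $(\omega,\delta)$.

\subsection{The limit law}

Consider the truncated series
\begin{equation*}
\Theta_j(L,\Psi,\varphi)=\sum_{n\ne0}\zeta_j(Ln)\,F_n(\Psi n,{\cal D}Ln)\,e^{in\cdot\varphi}.
\end{equation*}
By Eq.~(\ref{Tj}), it converges in probability to the series without cutoff, and the latter converges absolutely almost surely. That series has the law of $\Theta$, because ${\cal D}=(\omega,\delta)\circ L_0$ for some $L_0\in SL(r,{\mathbb R})$ and the Haar measure is invariant.

We compare $t^\nu\Delta$ with $\theta_j(t)=\Theta_j(L_t,\Psi^*,2\pi\mu t/N)$, whose phases are exactly $e^{i\omega_nt}$. To this end we split the sum in Eq.~(\ref{theta}) with the cutoff $\zeta_j(L_tn)$.

Suppose that $t\to\infty$ while $(L_t,\Psi^*)$ stays in a compact subset of $X$. The inner part has a bounded number of terms, and every $n\in{\cal N}$ in the support of the cutoff is eventually active. By Eq.~(\ref{shadow}) and continuity in $\xi$, the inner part is $\theta_j(t)+o(1)$. For the outer part, we use $|\delta_n|\asymp|\delta^*(n)|$ and the fact that $|\omega_n|\asymp|\omega^*(n)|$ for all but finitely many active $n$. We get
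\begin{equation}
\min\{1,|t^\nu\Delta(t,m(t))-\theta_j(t)|\}\lesssim{\cal T}_j(L_t)+o(1),
\label{compare}
\end{equation}
where the constant is independent of $j$.

It remains to replace the phases $\omega_nt$ by uniform ones. Let $H$ be bounded and Lipschitz, which suffices for Eq.~(\ref{law}). Let $\overline H_j(L,\Psi)$ be the average of $H(\Theta_j)$ over $\varphi$. It is a bounded continuous function on $X$. In the same limit as above, we claim that
\begin{equation}
\int_t^{t+1}H(\theta_j(t'))\,dt'=\overline H_j(L_t,\Psi^*)+o(1).
\label{phase}
\end{equation}
The series $\Theta_j$ is bounded over compact sets, so by polynomial approximation it is enough to treat a monomial in $\theta_j$ and its complex conjugate. Such a monomial is a sum of a bounded number of terms, whose amplitudes vary by $o(1)$ on $[t,t+1]$. Each term has a frequency $\omega_n$, where $n$ is a signed sum of indices and $|\delta_n|\lesssim t^{-1/2}$. The terms with $n=0$ make up the average over $\varphi$. For the others, $|\omega_n|\to\infty$, because the lattice of points $(\omega_n,\delta_n)$ has no nonzero point with $\delta_n=0$. Their integrals tend to zero, which proves Eq.~(\ref{phase}).

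Averaging a bounded function over $[t,t+1]$ does not change its logarithmic mean. Moreover, a generic orbit spends all but an arbitrarily small fraction of logarithmic time in a compact set. Hence the logarithmic mean of $H(\theta_j)$ converges to $\langle H(\Theta_j)\rangle$. By Eq.~(\ref{compare}), every limit point of the averages in Eq.~(\ref{law}) lies within $O(\langle{\cal T}_j\rangle)$ of this value. Letting $j\to\infty$, we obtain Eq.~(\ref{law}).

\subsection{The absence of atoms}

Suppose that $F\not\equiv0$. Then $F_n$ is nonzero almost everywhere for some $n\ne0$. For almost every $(L,\Psi)$, the series (\ref{Theta}) therefore has a nonzero coefficient. Furthermore, the vectors $\delta(Ln)$, $n\neq0$, are almost surely distinct and nonzero.

For $v\in E$, define $\varphi_v$ by $n\cdot\varphi_v=v\cdot\delta(Ln)$ for all $n$. The function $v\mapsto\Theta(\varphi+\varphi_v)$ is real analytic, thanks to the Gaussian factor in Eq.~(\ref{F}). It is not constant, since it is an absolutely convergent series with distinct nonzero frequencies and a nonzero coefficient. Each of its level sets thus has measure zero. Since $\varphi+\varphi_v$ is uniform for every $v$, Fubini's theorem shows that $\Theta$ takes any given value with probability zero. This completes the proof of statement 2.

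\subsection{The largest fluctuations}

Let $q=0$ and $\nu=r-1$, and fix $m$. We first show that one resonance cannot be cancelled by the others. If $T\to\infty$ and $n\in{\cal N}\setminus0$ satisfies $w_n\ne0$ and $|\delta_n|\lesssim T^{-1/2}$, then
\begin{equation}
\max_{T\le t\le2T}|\Delta(t,m)|\gtrsim\omega_n^{-2}-O(T^{-j})\qquad\mbox{for every }j .
\label{single}
\end{equation}
Indeed, let us integrate $t^{-d/2}\Delta(t,m)$ against $T^{-1}\vartheta(t/T)e^{-i\omega_nt}$, where $\vartheta$ is a smooth probability density supported in $[1,2]$. Every other term of Eq.~(\ref{dec}) then carries an exponential $e^{zt}$ with ${\rm Re}\,z\le0$ and $|z|\ge3\eta_0$. The amplitudes are summable, so integration by parts makes their total contribution smaller than any power of $T$. Since $|\omega_n|\to\infty$, the remaining term is
\begin{equation*}
e^{-i\omega_nt}C_n(t,m)=\frac{e^{ik_n\cdot m}}{\omega_n^2\sqrt{\det(4\pi t{\mathsf D})}}\left[w_ne^{-t\,\delta_n\cdot{\mathsf K}\delta_n}+o(1)\right].
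\end{equation*}
The real exponential is bounded below on $[T,2T]$, and Eq.~(\ref{single}) follows.

We now use Khintchine's theorem with congruence conditions \cite{NRS}. It states that, if $\Upsilon>0$ is nonincreasing and $\sum_j\Upsilon(j)=\infty$, then for almost every $\alpha$ each class modulo $N$ contains infinitely many $n$ with $\|n_r\alpha-n'\|_\infty^{r-1}\le\Upsilon(|n_r|)$.

We choose a class with $w_n\ne0$, take $\Upsilon(j)=1/(j\ln j\,\ln\ln j)$ for large $j$, and set $T=\Upsilon(|n_r|)^{-2/(r-1)}$. Then
\begin{equation*}
|\delta_n|\lesssim T^{-1/2},\qquad\omega_n^{-2}\asymp T^{-(r-1)}(\ln T\,\ln\ln T)^2 .
\end{equation*}
Eq.~(\ref{single}) gives Eq.~(\ref{loglaw}), and the proof of the theorem is complete.

We notice that exceptional lengths cannot do better when $q=0$ and $w_0\neq0$. For every $T$, Dirichlet's theorem provides a nonzero $n\in N{\mathbb Z}^r$ with $|\delta_n|\lesssim T^{-1/2}$ and $|n|\lesssim T^{(r-1)/2}$. Hence
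\begin{equation}
\max_{T\le t\le2T}|\Delta(t,m)|\gtrsim T^{-(r-1)}
\label{all}
\end{equation}
for all large $T$, as soon as the periods are not all commensurate.

\section{Escape from open graphs}
\label{sec.escape}

The survival probability in an open graph corresponds to $A=1$. Let the initial probability density be constant on each bond, and let $\gamma_{\rm cl}=-s_0>0$ be the escape rate. Eq.~(\ref{w}) gives
\begin{equation*}
w_0(0)=\Big[\sum_b\chi_b\big(1-e^{\gamma_{\rm cl}l_b}\big)\Big]\Big[\sum_b\tilde\chi_b\rho_b\big(1-e^{-\gamma_{\rm cl}l_b}\big)\Big]<0 ,
\end{equation*}
so that $\nu=r-1$ for every open graph. For almost all lengths, the survival probability is therefore
\begin{equation}
C(t)=e^{-\gamma_{\rm cl}t}\left[C_0+\frac{\theta(t)}{t^{r-1}}\right],
\end{equation}
where $\theta(t)$ has the atomless limit law (\ref{Theta}). If the vertices reflect, Eqs.~(\ref{loglaw}) and (\ref{all}) apply as well.

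As an example, the open chain studied numerically in Ref.~\cite{BG} has reflecting vertices and repeats five lengths from cell to cell. For almost all values of these lengths, the relative correction to exponential decay has the exact order $t^{-4}$, for each number of cells.

\section{Diffusion on periodic graphs}
\label{sec.diff}

In this section the vertices reflect, and each bond has one of $r$ free lengths, so that the $\lambda_b$ are unit coordinate vectors. We may take $\tilde\chi_b=1$ and $\chi_b=1/L_{\rm uc}$, where $L_{\rm uc}=\sum_bl_b$.

\subsection{The accuracy of the hydrodynamic mode}

Let $C(t,m)$ be the probability to find the particle on a given bond of the cell $m$, when it starts uniformly on a given bond of the cell $0$. Both directions of motion are counted, so that $A$ and $\rho$ are constant on bonds and even under reversal. We then have the following result.

{\it For almost all lengths, the hydrodynamic mode gives this probability with a relative error of exact order $t^{-r}$, at every $\xi$.}

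Indeed, the orbit $b\hat b$ shows that $z_b=z_{\hat b}=\pm1$, and Eq.~(\ref{gauge}) applied to a reflection gives $Y_{\hat b}=z_bY_b$. The pair $b,\hat b$ thus contributes a multiple of $(1+z_b)(1-z_b)=0$ to each factor of Eq.~(\ref{w}). Since $A$ and $\rho$ are constant on bonds and $\mathsf R$ has rank one, $s_n^2c_n$ is exactly a product of two analytic functions of $(\delta,\kappa)$. We have just seen that both vanish at the origin, so $\nu\ge r$.

For $n\equiv0$ modulo $N$, Eq.~(\ref{zb}) gives $1-e^{-s_nl_b}=i\delta\cdot\lambda_b$ to first order. The term of weight $r$ is therefore
\begin{equation}
W_0=\frac{u^2}{L_{\rm uc}}\Big(\sum_bA_b\,\lambda_b\cdot\delta\Big)\Big(\sum_b\rho_b\,\lambda_b\cdot\delta\Big).
\end{equation}
Each factor is a positive multiple of one component of $\delta$. No component vanishes identically on $E$, because all the components of $\mu$ are positive and $r\ge2$. Hence $\nu=r$. Since $W_0$ does not depend on $\kappa$, there is no exceptional $\xi$. The same calculation gives $\nu=r$ for the approach to equilibrium of this probability on a closed microreversible graph.

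At fixed $m$, Laplace's method expands $t^{d/2}C_0(t,m)$ to all orders in $1/t$. By statement 1, this expansion is valid for $t^{d/2}C(t,m)$ through the term $t^{-(r-1)}$. No expansion of $t^{d/2}C(t,m)$ exists through the term $t^{-r}$, since $t^r\Delta$ would then converge and its limit law would be an atom.

For the infinite comb of Ref.~\cite{BG}, we have $r=2$. The Gaussian term and its $1/t$ correction are valid, and the next hydrodynamic correction is already of the same order as the fluctuating tail.

\subsection{The convergence of the Green-Kubo integral}

Let $v_b=-v_{\hat b}$ be the component of the velocity along a fixed axis on the bond $b$, and let the $B\ge2$ undirected bonds of the cell have free lengths. The equilibrium autocorrelation $\langle v(0)v(t)\rangle$ is the function $C(t)$ of the cell closed on itself, with $A_b=v_b$ and $\rho_b=v_b/L_{\rm uc}$. Here $C_0=0$ and $r=B$.

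Fix a vertex $i$ of this finite graph. Every periodic orbit contains an even number of bonds with exactly one end at $i$. There is thus a class $n$ with $z_b=-1$ on these bonds and $z_b=1$ on the others. For this class we can take $Y_b=-1$ if $b$ leaves $i$, and $Y_b=1$ otherwise. Since $Y_bz_b=Y_{\hat b}$ and $\sum_bv_b=0$, Eq.~(\ref{w}) becomes
\begin{equation}
w_n=\frac{16}{L_{\rm uc}^2}\Big(\sum_{b\ {\rm leaving}\ i}v_b\Big)^2 .
\end{equation}
We conclude as follows.

{\it If the outgoing velocities do not sum to zero at some vertex, the velocity autocorrelation function has a tail of exact order $t^{-(B-1)}$, for almost all lengths.}

For $B\ge3$, statement 1 shows that the Green-Kubo integral converges absolutely. For $B=2$ and a vertex as above, statement 2 shows that $t|C(t)|$ exceeds a positive constant on a set of positive logarithmic density. Therefore
\begin{equation}
\int_0^T\big|\langle v(0)v(t)\rangle\big|\,dt\gtrsim\ln T .
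\end{equation}
The integral without the absolute value still converges. Indeed, Eq.~(\ref{dec}) can be integrated term by term, and $\sum'c_ne^{s_nT}/s_n\to0$ by dominated convergence. An example is a zigzag chain of two alternating bonds with different values of $|v_b|$, joined by partially reflecting vertices.

\section{Conclusions}
\label{sec.concl}

We have determined the leading correction to the equilibrium, escape and hydrodynamic modes of the classical dynamics on graphs. The resonances near the leading line are obtained by evaluating one analytic dispersion relation on a lattice of rank $r$. At time $t$, the relevant frequencies are of order $t^{(r-1)/2}$, and the rescaled lattice follows an ergodic flow in $\ln t$. This produces a power-law tail with an explicit exponent, multiplied by a factor that fluctuates forever with the law of a random theta series. A periodic graph thus has long-time tails without any spatial disorder, and their exponent is fixed by the number of independent lengths.

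The limit law holds for almost every set of lengths, and we do not give a criterion for a specific set. Our constants are also not uniform in the size of the graph, so the time at which the tail sets in on a large graph remains to be found.

\end{document}
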